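\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\wit}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{ques}[teo]{Question}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\title[Layered and conical reflectionless measures]{Layered and conical reflectionless measures\\ for Riesz transforms of codimension smaller than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d-1<s<d$, Jaye, Nazarov, Reguera and Tolsa asked for a description of the reflectionless measures of the $s$-Riesz transform in $\R^d$. We describe completely those which are invariant under the translations of a hyperplane, are not supported in a half-space, and charge hyperplanes with bounded densities. They are parametrized by a positive number and an arbitrary closed subset of $\R$ with bounded gaps. We also construct reflectionless measures on non-flat cones, which grow more slowly than $R^s$ when $s$ is close to $d$. This is a partial solution of their problem.
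\end{abstract}
\maketitle

\section{Introduction}

This paper is about measures whose Riesz transform is constant, in a weak sense, on their own support.

Given $0<s<d$, set $K(x)=x/|x|^{s+1}$ for $x\in\R^d\setminus\{0\}$ and $K(0)=0$. For $\epsilon>0$, set $K_\epsilon(x)=x(|x|^2+\epsilon^2)^{-(s+1)/2}$. A positive Radon measure $\mu$ is called \emph{admissible} if $|x-y|^{1-s}$ is locally integrable for $\mu\times\mu$ and $\int(1+|x|)^{-s-1}d\mu(x)<\infty$. When $s<1$ the first condition is void, and we allow atoms.

\begin{defi}[reflectionless measures]
An admissible measure $\mu$ is reflectionless if
\[
\lim_{\epsilon\searrow0}\int\Big(\int K_\epsilon(x-y)f(y)\,d\mu(y)\Big)d\mu(x)=0
\]
for every compactly supported Lipschitz function $f$ with $\int f\,d\mu=0$.
\end{defi}

This agrees with the definition in \cite[Section 3]{JNRT}. Such measures arise as blow-ups of measures with $L^2$ bounded Riesz transform. Jaye and Nazarov used them in \cite{JN1} to give a new proof of the Mattila--Melnikov--Verdera theorem.

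The known classification results assume that $\mu(B(x,r))\le Cr^s$ for all balls. Under this condition $\mu$ must vanish if $0<s<1$, by Prat and Tolsa \cite{PT}, and if $d-1<s<d$, by Jaye and Nazarov \cite{JN2}. For integer $s$ one asks whether $\mu$ must be flat; see \cite[Question 4.10]{To} and the partial results in \cite{CLL}.

The growth condition is not available in the characterization of $L^2$ boundedness by the Wolff energy, proved for $d-1<s<d$ by Jaye, Nazarov, Reguera and Tolsa. This led them to the following problem \cite[Section 5]{JNRT}.

\begin{ques}\label{ques}
Let $d\ge2$ and $d-1<s<d$. What are the reflectionless measures for the $s$-Riesz transform in $\R^d$?
\end{ques}

They list three examples: Lebesgue measure $\LL^d$, the measure $\HH^{d-1}$ on a hyperplane, and $\HH^{d-1}$ on a family of equidistant parallel hyperplanes. All three are \emph{layered}, by which we mean that, after a rotation, they have the form $\nu\times\LL^{d-1}$ with $\nu$ a measure on $\R$. We shall parametrize layered measures by recording how the mass of $\nu$ is grouped into atoms, and forgetting where it lies.

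\begin{defi}[patterns]
A pattern is a pair $(I,\Lambda)$, where $I\subset\R$ is an open interval and $\Lambda$ is a relatively closed subset of $I$ such that every component of $I\setminus\Lambda$ is bounded. Two patterns which differ by a translation are identified.

A Radon measure $\nu\ne0$ on $\R$ is the image of Lebesgue measure on an open interval $I$ under a non decreasing right continuous map $X:I\to\R$, its quantile function. The pattern of $\nu$ is $(I,\Lambda)$, where $\Lambda$ is the complement in $I$ of the open set where $X$ is locally constant.
\end{defi}

Thus the components of $I\setminus\Lambda$ correspond, in order, to the atoms of $\nu$, and their lengths are the masses of the atoms. We say that $\nu$ has \emph{uniform density} $\rho$ if $\nu(Q)/|Q|\to\rho$ as $|Q|\to\infty$, uniformly over all intervals $Q$. Our first result is the following.

\begin{teo}\label{teo layers}
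Let $d\ge2$ and $d-1<s<d$.
\begin{itemize}
\item[$(a)$] Every pattern $(I,\Lambda)$ with $I$ unbounded is the pattern of some $\nu$ such that $\nu\times\LL^{d-1}$ is reflectionless. If $I$ is bounded, this happens only for $\Lambda=\emptyset$.
\item[$(b)$] Suppose that $\nu\times\LL^{d-1}$ is reflectionless, that it is not supported in a half-space, and that $\sup_x\nu(\{x\})<\infty$. Then $I=\R$, the measure $\nu$ has a uniform density $\rho\in(0,\infty)$, and $\Lambda$ and $\rho$ determine $\nu$ up to translation.
\end{itemize}
Consequently, up to translations, the measures in $(b)$ correspond bijectively to the pairs $(\Lambda,\rho)$, where $\rho>0$ and $\Lambda\subset\R$ is a closed set whose complementary intervals have bounded lengths.
\end{teo}

Lebesgue measure corresponds to $\Lambda=\R$, and equidistant hyperplanes to $\Lambda=\Z$. A discrete set $\Lambda$ gives hyperplanes with arbitrarily prescribed densities. If $\Lambda$ is a union of Cantor sets, then there are infinitely many hyperplanes between any two, and $\nu$ has in addition a non-atomic part when $|\Lambda|>0$. By uniqueness, periodic patterns give periodic measures.

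The next result shows that reflectionless measures need not be layered. We say that $M\subset S^{d-1}$ is a \emph{rigid orbit} if $M=\Gamma e$ for a compact group $\Gamma\subset O(d)$, the set $M$ has dimension $d-2$ and spans $\R^d$, and the stabilizer of $e$ fixes only the multiples of $e$. Examples are the vertices of a regular polygon in $\R^2$, and $2^{-1/2}(S^p\times S^p)\subset\R^{2p+2}$ for $p\ge1$, where $\Gamma$ includes the exchange of the two factors.

\begin{teo}\label{teo cones}
Let $d\ge2$, $d-1<s<d$, and let $\mathcal C$ be the cone over a rigid orbit. There is $\gamma=\gamma(s)\in(s/2,s+1)$ such that
\[
\mu=|x|^{\gamma-d+1}\,\HH^{d-1}|_{\mathcal C}
\]
is reflectionless. Moreover, one can choose $\gamma(s)$ so that $\gamma(s)\to d-1$ as $s\to d$.
\end{teo}

Here $\mu(B(0,R))=cR^\gamma$. Taking products with Lebesgue measure (Lemma \ref{lema product}), we obtain in every dimension $d\ge2$ reflectionless measures on $N\ge3$ half-hyperplanes with a common edge, and for $d\ge4$ also on curved cones. For each of these sets, $\mu(B(0,R))=o(R^s)$ as $R\to\infty$ when $s$ is close enough to $d$. So slow growth at infinity does not force flatness.

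We do not answer Question \ref{ques} in full. Among layered measures, uniqueness is left open for those supported in a half-space or with unbounded atoms. Outside that class we only give examples. The results do show that any description must include an infinite-dimensional family of measures, as well as curved ones.

Concerning the proofs, Theorem \ref{teo layers} reduces to an equilibrium problem for charges on a line. We build solutions from finite systems of ordered charges, as in the electrostatic method of Stieltjes \cite[Section 6.7]{Sz}, and we work with quantile functions, as in the theory of displacement convexity \cite{Mc}. The estimates needed to pass to the limit come from the concavity of the force transmitted across a cut.

The closest uniqueness result that we know is due to Georgakopoulos and Kolountzakis \cite{GK}. They proved that equal charges in equilibrium on the line are equally spaced, provided that the forces are summable and there is a largest or a smallest gap. Our forces are not summable, the charges are unequal or continuously distributed, and no extremal gap is assumed. We replace the extremal gap by a two-point maximum principle, in the spirit of Caffarelli's contraction theorem \cite{Ca}.

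Throughout, $C$ denotes a positive constant which may vary from line to line, and $A\lesssim B$ means $A\le CB$. We write $\Lip_0$ for the compactly supported Lipschitz functions.

\section{Preliminaries}

\subsection{The main theorem}
In Sections \ref{sec exist}--\ref{sec unique} we work on the line, with an exponent $0<\sigma<1$ in place of $s$. We write $k(x)=x/|x|^{\sigma+1}$, $k(0)=0$, and $k_1$ for the kernels $K$ and $K_1$. Notice that $k$ decreases on each open half-line and is convex on $(0,\infty)$.

\begin{teo}[Main Theorem]\label{main}
Let $0<\sigma<1$.
\begin{itemize}
\item[$(a)$] Every pattern with $I$ unbounded is the pattern of a reflectionless measure on $\R$.
\item[$(b)$] A non-zero finite reflectionless measure is a point mass.
\item[$(c)$] If $\nu$ is reflectionless, $\supp\nu$ is unbounded in both directions, and $\sup_x\nu(\{x\})<\infty$, then $\nu$ has a uniform density $\rho\in(0,\infty)$.
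\item[$(d)$] Two reflectionless measures with the same pattern and the same uniform density $\rho\in(0,\infty)$ are translates of each other.
\end{itemize}
\end{teo}

Pushing a measure forward by an increasing affine map preserves its pattern and the property of being reflectionless, and it rescales $\rho$. Hence Theorem \ref{teo layers} follows from Theorem \ref{main}, with $\sigma=s-d+1$, and Lemma \ref{lema product} below.

We prove $(a)$ in Section \ref{sec exist}, $(b)$ and $(c)$ in Section \ref{sec density}, and $(d)$ in Section \ref{sec unique}. Section \ref{sec cones} contains the proof of Theorem \ref{teo cones}.

\subsection{The weak force}
For an admissible measure $\mu$ in $\R^d$, set
\[
F_\epsilon(x)=\int\big[K_\epsilon(x-y)+K_1(y)\big]\,d\mu(y).
\]
The bracket is $O(|y|^{-s-1})$ at infinity, so the integral converges absolutely. Let $f\in\Lip_0$, and let $B$ be a ball containing $\supp f$ in its interior. By antisymmetry and dominated convergence, the limit $\FF_\mu(f):=\lim_{\epsilon\searrow0}\int fF_\epsilon\,d\mu$ exists, and
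\begin{equation}\label{pairing}
\begin{split}
\FF_\mu(f)={}&\frac12\iint_{B\times B}K(x-y)\big(f(x)-f(y)\big)\,d\mu(x)\,d\mu(y)\\
&+\int f(x)\int_{B^c}\big[K(x-y)+K_1(y)\big]\,d\mu(y)\,d\mu(x)+\int f\,d\mu\int_BK_1\,d\mu.
\end{split}
\end{equation}
If $\int f\,d\mu=0$, then $\int fF_\epsilon\,d\mu=-\int K_\epsilon*(f\mu)\,d\mu$. Therefore $\mu$ is reflectionless if and only if there is a constant vector $c$ such that
\begin{equation}\label{refl}
\FF_\mu(f)=c\int f\,d\mu\qquad\text{for all }f\in\Lip_0.
\end{equation}

\subsection{Products}

\begin{lema}\label{lema product}
Let $d-1<s<d$ and $1\le j\le d-1$. If $\nu$ is admissible in $\R^{d-j}$ for the exponent $s-j$, then $\mu=\nu\times\LL^j$ is admissible for $s$, and $\mu$ is reflectionless if and only if $\nu$ is. For $j=d-1$, the admissibility of $\mu$ also implies that of $\nu$.
\end{lema}

\begin{proof}
For $\alpha>j$ we have $\int_{\R^j}(a^2+|z|^2)^{-\alpha/2}dz=Ca^{j-\alpha}$. With $\alpha=s+1$, this shows that the two conditions at infinity are equivalent. With $\alpha=s-1$, it gives the local condition for $\mu$ when $j\le d-2$. When $j=d-1$, the local condition holds because $s-1<j$.

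Since $s>j$, the integral $\int_{\R^j}K_\epsilon(x,z)\,dz$ converges absolutely. Its last $j$ components vanish by oddness, and the others form a fixed multiple of the kernel $K_\epsilon$ of exponent $s-j$. Hence, if $\int f\,d\mu=0$ and $\bar f(x)=\int f(x,z)\,dz$, then $\FF_\mu(f)=(C\FF_\nu(\bar f),0)$. Finally, every function of $\Lip_0(\R^{d-j})$ with $\nu$-mean zero has the form $\bar f$.
\end{proof}

\section{If $I$ is unbounded, then $(I,\Lambda)$ is the pattern\\ of a reflectionless measure}\label{sec exist}

In this section we prove Theorem \ref{main}$(a)$.

\subsection{Finite systems}
Choose an increasing sequence of finite sets $\Lambda_n\subset\Lambda\cup\partial I$ which contain $\partial I$ and whose union is dense in $\Lambda\cup\partial I$. A \emph{block} is an open interval with endpoints in $\Lambda_n$, and $I_n$ denotes the largest one. The intervals $I_n$ exhaust $I$, since the components of $I\setminus\Lambda$ are bounded. We may assume that there is a block $J_0$ of $\Lambda_1$, with $\overline{J_0}\subset I$, which contains a point $m_0\in\Lambda_1$.

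Let $p_0<\dots<p_N$ be the points of $\Lambda_n$, and set $w_i=p_i-p_{i-1}$. The function
\[
\frac12\sum_iw_ix_i^2-\frac1{1-\sigma}\sum_{i<j}w_iw_j(x_j-x_i)^{1-\sigma}
\]
attains its minimum on $\{x_1\le\dots\le x_N\}$. The minimizer is strictly increasing. Indeed, if $x_i=x_{i+1}$, then moving $x_{i+1},\dots,x_N$ to the right by a small $t$ lowers the function by at least $C^{-1}t^{1-\sigma}-Ct$. Therefore $\sum_jw_jk(x_i-x_j)=x_i$ for all $i$.

Let $X_n$ be the function equal to $x_i$ on $[p_{i-1},p_i)$. For a block $J=(p,q)$, set
\[
\ell_n(J)=\iint_{p<a<b<q}\big(X_n(b)-X_n(a)\big)\,da\,db=\int_J(m-p)(q-m)\,dX_n(m).
\]
Composing $X_n$ with an increasing affine map, we arrange that $\ell_n(J_0)=1$ and $\int_{J_0}X_n=0$. Then, for some $\kappa_n>0$ and $c_n\in\R$,
\begin{equation}\label{finite}
\int_{I_n}k\big(X_n(a)-X_n(z)\big)\,dz=\kappa_nX_n(a)+c_n,\qquad a\in I_n.
\end{equation}
We denote by $\nu_n$ the image under $X_n$ of Lebesgue measure on $I_n$.

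\subsection{The force across a cut}
Given a block $J=(p,q)$ and $m\in\Lambda_n\cap J$, set
\[
T_{n,J}(m)=\int_p^m\!\!\int_m^q\big(X_n(b)-X_n(a)\big)^{-\sigma}\,db\,da.
\]

\begin{lema}\label{lema cut}
For $m\in\Lambda_n\cap J$ we have
\begin{equation}\label{cut1}
\big((m-p)(q-m)\big)^{1+\sigma}\ell_n(J)^{-\sigma}\le T_{n,J}(m)\le|J|^{2+2\sigma}\ell_n(J)^{-\sigma}.
\end{equation}
Moreover, if $|X_n|\le R$ on $J$ and $\delta=\diam X_n(J)>0$, then
\begin{equation}\label{cut2}
\tau:=\kappa_n+\sigma\int_{I_n\setminus J}\big(R+|X_n(z)|\big)^{-1-\sigma}dz\le C|J|\,\delta^{-1-\sigma},
\end{equation}
where $C$ depends only on $\sigma$.
\end{lema}

\begin{proof}
The lower bound in \eqref{cut1} is Jensen's inequality. On the convex hull of $X_n(J)$, consider the external force
\[
G(x)=\int_{I_n\setminus J}k\big(x-X_n(z)\big)\,dz-\kappa_nx-c_n.
\]
It satisfies $G'\le-\tau<0$. We integrate \eqref{finite} over $(p,m)$ and over $(m,q)$. The internal forces cancel, and we get
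\begin{equation}\label{cut3}
T_{n,J}(m)=\int_p^mG(X_n(a))\,da=-\int_m^qG(X_n(a))\,da.
\end{equation}
So $T_{n,J}$ is the restriction of a concave function $H$ on $[p,q]$ which vanishes at $p$ and $q$. In particular, $H(m)\ge|J|^{-2}(m-p)(q-m)\max H$. Since $dX_n$ is carried by $\Lambda_n$, H\"older's inequality gives
\[
\frac{\ell_n(J)\max H}{|J|^2}\le\int_JH\,dX_n=\iint_{p<a<b<q}\big(X_n(b)-X_n(a)\big)^{1-\sigma}da\,db\le\ell_n(J)^{1-\sigma}|J|^{2\sigma}.
\]
This proves \eqref{cut1}.

Now let $w\notin X_n(J)$ belong to the convex hull of $X_n(J)$, and let $m$ be the point where $X_n$ jumps over $w$. Let $\bar x_1$, $\bar x_2$, $\bar x$ be the means of $X_n$ on $(p,m)$, $(m,q)$ and $J$. Both $w$ and $\bar x$ lie in $[\bar x_1,\bar x_2]$. Hence, by \eqref{cut3},
\[
\tau|w-\bar x|\le\tau(\bar x_2-\bar x_1)\le\frac{T_{n,J}(m)}{m-p}+\frac{T_{n,J}(m)}{q-m}\le\int_J|w-X_n(a)|^{-\sigma}da.
\]
Integrating in $w$ yields $\tau\delta^2/4\le C|J|\delta^{1-\sigma}$, which is \eqref{cut2}.
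\end{proof}

\subsection{Passage to the limit}
Fix a block $J\supset J_0$ and let $n$ be large. We have $T_{n,J}(m_0)\ge T_{n,J_0}(m_0)\gtrsim1$, so \eqref{cut1} gives
\begin{equation}\label{bounds}
1\le\ell_n(J)\le C_J\quad\text{and}\quad T_{n,J}(m)\le C_J\quad\text{for all }m\in\Lambda_n\cap J.
\end{equation}
Together with $\int_{J_0}X_n=0$, this bounds $X_n$ in $L^1(J)$. The functions $X_n$ are monotone, so they are locally uniformly bounded in $I$. By Helly's theorem, a subsequence converges pointwise to a non decreasing function $X$. Let $\nu$ be the image under $X$ of Lebesgue measure on $I$.

Clearly, $X$ is constant on each component of $I\setminus\Lambda$. If it were constant near a point of $\Lambda$, it would be constant near some $m\in\bigcup_n\Lambda_n$. By Fatou's lemma, $T_{n,J}(m)$ would then tend to infinity for a large block $J$, contrary to \eqref{bounds}.

Next, \eqref{cut2} applied to $J_0$ shows that $\int(1+|x|)^{-1-\sigma}d\nu_n\le C$. By Fatou's lemma, $\nu$ satisfies the same bound. So $\nu$ is admissible, and its pattern is $(I,\Lambda)$. In particular $|X|\to\infty$ at each infinite end of $I$. By monotonicity, it follows that $\nu_n\to\nu$ against continuous functions with compact support.

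It remains to check that no force survives at infinity. Let $J\supset J_0$ be a block with $\overline J\subset I$, choose $R_J$ such that $|X_n|\le R_J$ on $J$ for all large $n$, and set $\delta_J=\diam X(J)$. By \eqref{cut2},
\[
\limsup_{n\to\infty}\Big(\kappa_n+\int_{|x|>R_J}|x|^{-1-\sigma}d\nu_n\Big)\le C|J|\,\delta_J^{-1-\sigma}.
\]
Since $I$ is unbounded, we can let $|J|\to\infty$. Then $\delta_J\to\infty$, and by admissibility
\[
|J|\le\nu\big([-\delta_J-R_{J_0},\delta_J+R_{J_0}]\big)=o(\delta_J^{1+\sigma}).
\]
Hence $\kappa_n\to0$ and $\lim_{R\to\infty}\limsup_n\int_{|x|>R}|x|^{-1-\sigma}d\nu_n=0$.

For $f\in\Lip_0$, the function $k(x-y)(f(x)-f(y))$ is continuous, because $\sigma<1$. Using \eqref{pairing} with $\nu(\partial B)=0$, we conclude that $\FF_{\nu_n}(f)\to\FF_\nu(f)$. On the other hand, \eqref{finite} gives $\FF_{\nu_n}(f)=\int f(x)(\kappa_nx+c_n')\,d\nu_n(x)$ for some constants $c_n'$. Testing with one $f$ such that $\int f\,d\nu\ne0$, we see that $c_n'$ converges. Thus $\nu$ satisfies \eqref{refl}, and Theorem \ref{main}$(a)$ follows.

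\section{If $\nu$ is reflectionless and has bounded atoms,\\ then $\nu$ has a uniform density}\label{sec density}

We first prove Theorem \ref{main}$(b)$. If $\nu$ is finite, then \eqref{pairing} and \eqref{refl} give
\[
\iint k(x-y)\big(f(x)-f(y)\big)\,d\nu(x)\,d\nu(y)=c'\int f\,d\nu
\]
for some $c'$. By dominated convergence, this holds for all bounded Lipschitz functions $f$. The choice $f=1$ gives $c'=0$. The choice $f=\arctan$ then shows that $\nu\times\nu$ is carried by the diagonal.

In the rest of the section $\nu$ is as in Theorem \ref{main}$(c)$, the constant $c$ is the one in \eqref{refl}, and other constants may depend on $\nu$. Set
\[
F(w)=\int\big[k(w-y)+k_1(y)\big]\,d\nu(y).
\]
Splitting at $|y|=2R$ and using admissibility, we find that
\begin{equation}\label{fubini}
\int_{-R}^R\int\big|k(w-y)+k_1(y)\big|\,d\nu(y)\,dw\lesssim R^2\qquad\text{for }R\ge1.
\end{equation}
In particular, $F$ is defined almost everywhere for Lebesgue measure.

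\subsection{The force on the whole line}

\begin{lema}\label{lema force}
For every compact interval $Q$,
\[
\int_Q|F(w)-c|\,dw\lesssim\big(\nu(Q)+1\big)^\sigma|Q|^{1-\sigma}.
\]
\end{lema}

\begin{proof}
On the line, the first term in \eqref{pairing} equals $\int_Bf'(w)T(w)\,dw$, where
\[
T(w)=\iint_{x,y\in B,\ x<w<y}(y-x)^{-\sigma}\,d\nu(x)\,d\nu(y)
\]
is integrable on $B$. Let $v<w$ be Lebesgue points of $T$ which are not atoms of $\nu$. We apply \eqref{refl} to trapezoidal approximations of $\chi_{(v,w)}$. In the limit,
\[
\int_{(v,w)}F_{v,w}\,d\nu=c\,\nu((v,w)),\quad\text{where}\quad F_{v,w}(x)=\int\big[k(x-y)\chi_{\R\setminus(v,w)}(y)+k_1(y)\big]\,d\nu(y).
\]
The function $F_{v,w}$ decreases on $(v,w]$. Hence $F_{v,w}(w)\le c$ whenever $\nu((v,w))>0$.

Set $a=\sup(\supp\nu\cap(-\infty,w))$ and let $v\nearrow a$. For almost every $w$ we obtain $F(w)-c\le\nu(\{a\})(w-a)^{-\sigma}$ if $a<w$, and $F(w)\le c$ if $a=w$. A symmetric estimate holds from the right. Therefore $F=c$ almost everywhere on $\supp\nu$, and
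\[
|F(w)-c|\le\nu(\{a\})(w-a)^{-\sigma}+\nu(\{b\})(b-w)^{-\sigma}
\]
almost everywhere on each component $(a,b)$ of $\R\setminus\supp\nu$.

Enumerate the components which meet $Q$. Let $g_i$ be the length of the $i$-th one inside $Q$, and let $m_i$ be the total mass of its two endpoints. The numbers $m_i$ are bounded, and $\sum_im_i\lesssim\nu(Q)+1$. Thus
\[
\int_Q|F-c|\lesssim\sum_im_ig_i^{1-\sigma}\lesssim\sum_im_i^\sigma g_i^{1-\sigma},
\]
and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Variation of the density}
For a function $\varphi$, write $\varphi_{x,R}(y)=R^{-1}\varphi((y-x)/R)$. Also set
\[
\theta(x,R)=\frac{\nu([x-R,x+R])+1}{R}.
\]

\begin{lema}\label{lema var}
If $\varphi\in C_c^\infty(\R)$ and $\int\varphi=0$, then, for all $x\in\R$ and $R>0$,
\begin{equation}\label{var}
\Big|\int\varphi_{x,R}\,d\nu\Big|\le C_\varphi R^{\sigma-1}\sum_{j\ge0}2^{j(\sigma-2)}\theta(x,2^jR)^\sigma.
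\end{equation}
\end{lema}

\begin{proof}
The Fourier transforms of $k$ and $|x|^{\sigma-1}$ are non-zero multiples of $\xi|\xi|^{\sigma-2}$ and $|\xi|^{-\sigma}$. So a suitable multiple $\psi$ of $|\cdot|^{\sigma-1}*\varphi'$ satisfies $\int\psi(w)k(w-y)\,dw=\varphi(y)$. The moments of $\varphi'$ of orders $0$ and $1$ vanish, so $|\psi(w)|\lesssim(1+|w|)^{\sigma-3}$ and $\int\psi=0$. By scaling and Fubini's theorem, which is justified by \eqref{fubini},
\[
\int\varphi_{x,R}\,d\nu=R^{\sigma-2}\int\psi\Big(\frac{w-x}R\Big)\big(F(w)-c\big)\,dw.
\]
Now apply Lemma \ref{lema force} on the intervals $[x-2^jR,x+2^jR]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(c)$]
Fix $0\le\beta\in C_c^\infty(\R)$, positive on $[-1,1]$ and with integral $1$. Set $\rho(x,R)=\int\beta_{x,R}\,d\nu$, so that $\theta(x,R)\lesssim\rho(x,R)+1/R$. With $\varphi=\beta-\beta_{0,2}$, the left side of \eqref{var} is $|\rho(x,R)-\rho(x,2R)|$.

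Fix $x$, and suppose that $\theta(x,R)=O(R^\alpha)$ as $R\to\infty$ for some $0\le\alpha\le\sigma$. By admissibility this holds with $\alpha=\sigma$. Then
\[
\rho(x,R)-\rho(x,2R)=O(R^{\sigma\alpha+\sigma-1}).
\]
Summing over dyadic values of $R$, we can replace $\alpha$ by $\max(0,\alpha-(1-\sigma)/2)$. After finitely many steps we reach $\alpha=0$. So $A(x)=\sup_{R\ge1}\theta(x,R)$ is finite, and $\rho(x,2^j)$ has a finite limit $\rho$ as $j\to\infty$. The limit does not depend on $x$, because $\beta$ is Lipschitz.

Summing \eqref{var} again, we get $|\rho(x,2^j)-\rho|\lesssim2^{j(\sigma-1)}A(x)^\sigma$ for $j\ge0$, uniformly in $x$. Hence $A(x)\lesssim1+A(x)^\sigma$, and so $A$ is bounded. Given $g\in C_c^\infty(\R)$, we apply \eqref{var} to $g-(\int g)\beta$ and deduce that $\int g_{x,2^j}\,d\nu\to\rho\int g$, uniformly in $x$. Approximating $\chi_{[0,1]}$ from above and from below, we conclude that $\nu$ has uniform density $\rho$.

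Finally, suppose that $\rho=0$. For dyadic $R\ge1$, set $A_R=\sup_{r\ge R}\theta(0,r)$. The same summation gives $A_R\lesssim R^{\sigma-1}A_R^\sigma+1/R$, so $RA_R$ is bounded and $\nu$ is finite. By part $(b)$, this contradicts the unboundedness of $\supp\nu$.
\end{proof}

\section{If two reflectionless measures have the same pattern and\\ the same uniform density, then they are translates}\label{sec unique}

We now prove Theorem \ref{main}$(d)$. If $\nu$ has uniform density $\rho\in(0,\infty)$, then its quantile function $X$ is defined on $\R$, and
\begin{equation}\label{linear}
\frac{X(b)-X(a)}{b-a}\to\frac1\rho\quad\text{uniformly, as }b-a\to\infty.
\end{equation}

\subsection{A variational inequality}
Let $f$ be a bounded function on $\R$, with compact support and $\int f=0$. For a large interval $J$, set
\[
P_X(f)=\frac12\iint_{J\times J}k\big(X(a)-X(z)\big)\big(f(a)-f(z)\big)\,da\,dz+\int_{J^c}\Big(\int f(a)\,k\big(X(a)-X(z)\big)\,da\Big)dz.
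\]
The outer integral in the second term converges absolutely, by admissibility. When the first term also converges absolutely, the sum does not depend on $J$.

\begin{lema}\label{lema vi}
Let $\nu$ be reflectionless, with uniform density $\rho\in(0,\infty)$. Suppose that $f$ is constant on each component of $\R\setminus\Lambda$, and that $X+\epsilon f$ is non decreasing for some $\epsilon>0$. Then the first term in $P_X(f)$ converges absolutely, and $P_X(f)\le0$.
\end{lema}

\begin{proof}
Take a dense sequence $\{a_i\}$ of common points of continuity of $X$ and $f$, with $\supp f\subset(a_1,a_2)$. If $X(a_i)=X(a_j)$, then $f(a_i)=f(a_j)$. So we can define $\phi_n\in\Lip_0$ by linear interpolation of the points $(X(a_i),f(a_i))$, $i\le n$.

The functions $\phi_n$ are uniformly bounded and vanish outside $[X(a_1),X(a_2)]$. Moreover, $x+\epsilon\phi_n(x)$ is non decreasing, and $\phi_n\circ X\to f$ almost everywhere. By \eqref{refl}, $\FF_\nu(\phi_n)\to c\int f=0$. In \eqref{pairing} we have
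\[
k(x-y)\big(\phi_n(x)-\phi_n(y)\big)\ge-\epsilon^{-1}|x-y|^{1-\sigma}.
\]
We apply Fatou's lemma to the first term of \eqref{pairing} and dominated convergence to the others. This gives both assertions, with $J=X^{-1}(B)$.
\end{proof}

\subsection{The comparison principle}

\begin{propo}\label{propo comp}
Let $\wit X$ and $Y$ be the quantile functions of two reflectionless measures with the same pattern and with uniform densities $\infty>\wit\rho>\rho>0$, respectively. Then $\xi=\wit X-Y$ is non increasing.
\end{propo}

This implies Theorem \ref{main}$(d)$. Indeed, let $X$ and $\wit X$ correspond to the same pattern and the same density. Taking $Y=\lambda X$ and letting $\lambda\searrow1$, we see that $\wit X-X$ is non increasing. By symmetry, it is constant.

\begin{proof}[Proof of Proposition \ref{propo comp}]
By \eqref{linear}, $S=\sup_{a<b}(\xi(b)-\xi(a))$ is finite. Suppose that $S>0$, and fix $L$ such that
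\begin{equation}\label{decrease}
\xi(b)-\xi(a)\le-2S\quad\text{whenever }b-a\ge L.
\end{equation}
Let $0<\eta<S/10$. No constant below depends on $\eta$.

\emph{The test function.} Choose $p<q$ with $\xi(q)-\xi(p)>S-\eta$, and set
\[
t_-=\xi(p)+\eta,\qquad t_+=\xi(q)-\eta,\qquad t=\tfrac12(t_-+t_+),\qquad m=\inf\{a>p:\xi(a)\ge t\}.
\]
By right continuity, $p<m\le q$ and $\xi(m-)\le t\le\xi(m)$. Also $t_+-t=t-t_-\ge S/3$. Let $g_+$ and $g_-$ be the probability densities proportional to
\[
(\xi-t_+)_+\,\chi_{[m,\infty)}\qquad\text{and}\qquad(t_--\xi)_+\,\chi_{(-\infty,m)}.
\]
These two functions are positive just to the right of $q$ and of $p$, respectively. By \eqref{decrease}, they vanish outside $(m-L,m+L)$. Set $f=g_+-g_-$.

Since $\xi(m-)<t_+$ and $\xi(m)>t_-$, the cutoffs at $m$ create no additional jump. More precisely, $g_+$ is a non decreasing Lipschitz function of the function which equals $\xi$ on $[m,\infty)$ and $\xi(m-)$ on $(-\infty,m)$. A similar statement holds for $-g_-$. Hence, for some $\epsilon>0$,
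\[
-\big(Y(b)-Y(a)\big)\le\epsilon\big(f(b)-f(a)\big)\le\wit X(b)-\wit X(a)\qquad\text{for all }a<b.
\]
Lemma \ref{lema vi} then gives $P_Y(f)\le0\le P_{\wit X}(f)$. Thus, if we set
\[
D(a,z)=k\big(\wit X(a)-\wit X(z)\big)-k\big(Y(a)-Y(z)\big),
\]
we have
\begin{equation}\label{comp1}
0\le\frac12\iint_{J\times J}D(a,z)\big(f(a)-f(z)\big)\,da\,dz+\int_{J^c}\Big(\int f(a)D(a,z)\,da\Big)dz.
\end{equation}

\emph{Pairs with a good sign.} The two patterns coincide. So, for almost every $(a,z)$, the numbers $\wit X(a)-\wit X(z)$ and $Y(a)-Y(z)$ are both zero, both positive, or both negative. It follows that $D(a,z)$ has the sign of $\xi(z)-\xi(a)$. Set
\[
Z_-=\{z<m:\xi(z)>t_+\},\qquad Z_+=\{z\ge m:\xi(z)<t_-\}.
\]
The function $f$ vanishes on $Z_-\cup Z_+$. By \eqref{decrease}, $Z_-\supset(-\infty,m-L]$ and $Z_+\supset[m+L,\infty)$.

Outside $Z_-\cup Z_+$, the function $f$ is a non decreasing function of $\xi$. Therefore the pairs with $a,z\notin Z_-\cup Z_+$ give a non positive contribution to \eqref{comp1}. Discarding them, we obtain
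\begin{equation}\label{comp2}
0\le\int_{Z_-\cup Z_+}\Big(\iint\big[D(b,z)-D(a,z)\big]\,g_-(a)\,g_+(b)\,da\,db\Big)dz.
\end{equation}

\emph{The remaining pairs.} Fix $z\in Z_-$, and $a,b$ with $g_-(a)>0$ and $g_+(b)>0$. Then $a<m\le b$ and $z<m$. For $x\in\{a,b\}$, write $d_x=Y(x)-Y(z)$ and $e_x=\xi(z)-\xi(x)$, so that $\wit X(x)-\wit X(z)=d_x-e_x$. We have $e_a>0$ and $e_a-e_b\ge S/2$.

If $z<a$, then $e_a<d_a\le d_b$. By convexity,
\[
D(a,z)=(d_a-e_a)^{-\sigma}-d_a^{-\sigma}\ge(d_b-e_a)^{-\sigma}-d_b^{-\sigma}.
\]
Therefore
\begin{equation}\label{comp3}
D(b,z)-D(a,z)\le(d_b-e_b)^{-\sigma}-(d_b-e_a)^{-\sigma}\le-\frac{\sigma S}2\big(\wit X(b)-\wit X(z)\big)^{-1-\sigma}.
\end{equation}

If $z>a$, then $|z-m|<L$. The definition of $S$ gives $\xi(z)\le\xi(a)+S<\xi(b)+3\eta$, so $e_b<3\eta$. Moreover,
\[
\wit X(b)-\wit X(z)\ge\wit X(b)-\wit X(m-)\ge\xi(b)-\xi(m-)\ge S/3.
\]
Hence $D(b,z)\le C\eta$. Since $D(a,z)\ge0$, we get $D(b,z)-D(a,z)\le C\eta$.

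For $z\in[m-L-1,m-L]$ we are always in the first case. By \eqref{linear}, the right side of \eqref{comp3} is then at most $-c_0$, for some $c_0>0$ independent of $m$ and $\eta$. Thus the integral over $Z_-$ in \eqref{comp2} is at most $CL\eta-c_0$.

The set $Z_+$ is handled in the same way, reversing the orientation of the line. The bracket in \eqref{comp2} is non positive when $z>b$, and at most $C\eta$ when $z<b$. So the integral over $Z_+$ is at most $CL\eta$. For small $\eta$, these two bounds contradict \eqref{comp2}.
\end{proof}

\section{If $M$ is a rigid orbit, then the cone over $M$\\ carries a reflectionless measure}\label{sec cones}

This section contains the proof of Theorem \ref{teo cones}. Let $M=\Gamma e$, and let $\varsigma$ be the invariant probability measure on $M$. A non-zero vector fixed by $\Gamma$ would be a multiple of $e$, and then $M$ would not span $\R^d$. Hence $\int\omega\,d\varsigma(\omega)=0$. The matrix $A=\int\omega\otimes\omega\,d\varsigma$ has trace $1$, so by invariance
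\begin{equation}\label{moment}
m_2:=\int(e\cdot\omega)^2\,d\varsigma(\omega)=\operatorname{tr}A^2\ge\frac1d>\frac1{s+1}.
\end{equation}

For $s/2\le\gamma<s+1$, let $\mu_\gamma$ be the image of $r^{\gamma-1}dr\,d\varsigma(\omega)$ under $(r,\omega)\mapsto r\omega$. It is a constant multiple of $|x|^{\gamma-d+1}\HH^{d-1}|_{\mathcal C}$. It is admissible, because $s-1<d-1$, $2\gamma+1-s>0$ and $\gamma<s+1$.

\subsection{The radial force}
The field $F_\epsilon$ of $\mu_\gamma$ is $\Gamma$-equivariant. By the assumption on the stabilizer, it is radial on $\mathcal C$. We integrate first in $\omega$, which removes the term $K_1$. By scaling, we get
\begin{equation}\label{radial}
F_\epsilon(\lambda\omega)=\lambda^{\gamma-s}\,\Phi_{\epsilon/\lambda}(\gamma)\,\omega\qquad\text{for }\lambda>0,\ \omega\in M,
\end{equation}
where, with $t=e\cdot\omega$ and $q=|e-r\omega|^2=(1-r)^2+2r(1-t)$,
\[
\Phi_\epsilon(\gamma)=\int_0^1\!\!\int\bigg[\frac{r^\gamma(1-rt)}{(q+\epsilon^2)^{(s+1)/2}}+\frac{r^{s-\gamma}(r-t)}{(q+\epsilon^2r^2)^{(s+1)/2}}\bigg]\,d\varsigma(\omega)\,\frac{dr}r.
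\]
The second term comes from the range $r>1$, after the change $r\mapsto1/r$. The sum of the two numerators is
\[
N=(1-r)(r^\gamma-r^{s-\gamma})+(1-t)(r^{\gamma+1}+r^{s-\gamma}).
\]

\begin{lema}\label{lema phi}
As $\epsilon\searrow0$, $\Phi_\epsilon(\gamma)$ converges to
\[
\Phi(\gamma)=\int_0^1\!\!\int N\,q^{-(s+1)/2}\,d\varsigma(\omega)\,\frac{dr}r.
\]
The function $\Phi$ is continuous on $[s/2,s+1)$, it is positive at $s/2$, and it tends to $-\infty$ as $\gamma\nearrow s+1$.
\end{lema}

\begin{proof}
For $1/2\le r\le1$ we have $|N|\lesssim q$, and $q^{(1-s)/2}$ is integrable on this part of the cone. Replacing $\epsilon^2r^2$ by $\epsilon^2$ in the second denominator produces an error at most
\[
C|r-t|\,\epsilon^2(1-r)(q+\epsilon^2)^{-(s+3)/2}\lesssim q^{(1-s)/2},
\]
which tends to zero almost everywhere.

For $r\le1/2$, the first term in the bracket is $O(r^\gamma)$. Since $\int t\,d\varsigma=0$, the integral of the second one with respect to $\varsigma$ is
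\[
r^{s-\gamma}\big[(1-(s+1)m_2)\,r+O(r^2)\big],
\]
uniformly in $\epsilon\le1$. The convergence and the continuity follow by dominated convergence, and the limit at $s+1$ follows from \eqref{moment}. Finally, $N=r^{s/2}(1+r)(1-t)\ge0$ when $\gamma=s/2$, and it does not vanish identically.
\end{proof}

\subsection{Proof of Theorem \ref{teo cones}}
By Lemma \ref{lema phi}, there is $\gamma\in(s/2,s+1)$ with $\Phi(\gamma)=0$. Set $\mu=\mu_\gamma$. By \eqref{radial}, $F_\epsilon\to0$ locally uniformly on $\mathcal C\setminus\{0\}$. So $\FF_\mu(f)=0$ if $f\in\Lip_0$ vanishes near the origin.

For a general $f\in\Lip_0$, take a radial cutoff $\chi_\delta$ which equals $1$ on $B(0,\delta)$, vanishes outside $B(0,2\delta)$, and is $\delta^{-1}$-Lipschitz. Write
\[
f=f(1-\chi_\delta)+f(0)\chi_\delta+\big(f-f(0)\big)\chi_\delta.
\]
The functional $\FF_\mu$ vanishes on the first term. It also vanishes on the second, by \eqref{radial} and $\int\omega\,d\varsigma=0$. The last term is uniformly Lipschitz and tends to zero uniformly as $\delta\to0$, so its contribution tends to zero by \eqref{pairing}. Thus $\FF_\mu(f)=0$, and $\mu$ is reflectionless.

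It remains to locate a zero of $\Phi$ as $s\to d$. Near $(r,\omega)=(1,e)$, set $a=1-r$ and $b=|\omega-e|$. Then
\[
N=(s-2\gamma)a^2+b^2+O\big((a^2+b^2)^{3/2}\big),\qquad q=a^2+b^2(1-a).
\]
We integrate in polar coordinates on the tangent space of $\mathcal C$ at $e$, which has dimension $d-1$. On its unit sphere, the means of $a^2$ and $b^2$ are $1/(d-1)$ and $(d-2)/(d-1)$. Hence, for each fixed $\gamma\in[d/2,d)$,
\[
\Phi(\gamma)=c_M\,\frac{s+d-2-2\gamma}{d-s}+O(1)\qquad\text{as }s\to d,
\]
where $c_M>0$ depends only on $M$.

Fix $0<\eta<1/2$. For $s$ close to $d$, we get $\Phi(d-1+\eta)<0$. If $d\ge3$, we also get $\Phi(d-1-\eta)>0$. If $d=2$, we use instead that $\Phi(s/2)>0$ and $s/2\to1$. In both cases $\Phi$ has a zero within distance $\eta$ of $d-1$, which completes the proof. \qed

\end{document}
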